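# Four-loop anomalous dimensions of quark superfields and renormalization group analysis of the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization group functions of quark superfields in the Minimal Supersymmetric Standard Model (MSSM) are extended from three to four loops in the $\overline{\rm DR}$ scheme. For a simple gauge group, the complete four-loop anomalous dimension is found for any chiral superfield that does not enter the superpotential. The derivation rests on one unproved hypothesis: that $F$-extremization on the sphere holds at fixed points in $4-2\varepsilon$ dimensions. The hypothesis reproduces the known three-loop result and passes a direct four-loop diagrammatic test. In the gaugeless limit of the MSSM the result determines the four-loop running of the first two generations of squarks. It also gives the $\mathcal O(\alpha_s^4)$ terms for all quark Yukawa couplings, trilinear couplings and squark masses.

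## 1 Introduction

Predictions for the MSSM spectrum depend on renormalization group equations (RGEs) that connect the unification scale with the superpartner scale. The three-loop RGEs were obtained in [1,2]. Bednyakov [3] combined them with two-loop threshold corrections and found shifts of 1–2% in the masses of strongly interacting particles. That analysis was later developed and included in SOFTSUSY [4]. A three-loop effect of this size calls for the next order.

Some higher-order ingredients exist. The three-loop threshold correction to $\alpha_s$ was computed in [5]. The four-loop gauge beta-function was inferred in [6,7], and confirmed directly for pure super-Yang–Mills theory in [8].

The missing ingredient is the anomalous dimension $\gamma$ of the chiral superfields, which controls the Yukawa couplings and the soft scalar terms. With gauge interactions it is known at three loops [9,10] and at leading order in $1/N_f$ [11]. Four-loop results exist for Wess–Zumino models [12]. To my knowledge no four-loop gauge theory result has been published, and recent work [13] still concerns the three-loop $\gamma$.

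In this paper the four-loop $\gamma$ is obtained from the fixed point in $d=4-2\varepsilon$. The tools are due to others. Jafferis [14] showed that three-dimensional $R$-charges extremize the sphere partition function. Giombi and Klebanov [15] continued this principle in $d$ for Wess–Zumino models. The gauge theory determinants for non-integer $d$ were found in [16,17], and [16] suggested applying them to fixed points below four dimensions. The step taken here is to combine these tools with the NSVZ formula and recover $\overline{\rm DR}$ functions at arbitrary couplings.

## 2 Matching to the sphere

Let me first fix the notation. The gauge group $G$ is simple and has dimension $r$. The chiral superfields form a self-conjugate representation $R$, and $W=\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$. A factor $1/4\pi$ is absorbed into $Y$. Define

$$
a=\frac{g^2}{16\pi^2},\quad c=aC(R),\quad A=aC(G),\quad \langle X\rangle=\frac1r\,{\rm tr}(cX),\quad q=\langle1\rangle-3A .
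$$

The degree of a monomial is its number of factors $a$ or $Y\bar Y$. The first two orders of $\gamma$ are

$$
\gamma^{(1)}=P=P_Y-2c,\qquad \gamma^{(2)}=-S_4-2cP+2qc,
$$

where $(P_Y)^i{}_j=\frac12Y^{ikl}Y_{jkl}$ and $(S_4)^i{}_j=Y^{imn}P^p{}_mY_{jpn}$. I also write $p=\langle P\rangle$ and $p_Y=\langle P_Y\rangle$.

The first input is taken from [6,7]. The NSVZ formula

$$
-\frac a2\,\frac{d(1/a')}{d\ln\mu}=\frac{q-2\langle\gamma\rangle}{1-2a'C(G)}
$$

holds for a coupling $a'$ related to the $\overline{\rm DR}$ coupling by $a/a'=1+N_2+N_3+\dots$, with

$$
N_2=p-qA,\qquad N_3=\tfrac{16}3AN_2+\tfrac43\langle\gamma^{(2)}\rangle+\tfrac13\big(\langle P^2\rangle-q^2A\big).\tag1
$$

For $q>0$ the theory has weakly coupled fixed points in $d=4-2\varepsilon$. In a minimal scheme they satisfy $\beta_g=\varepsilon g$ and $\beta_Y=\varepsilon Y$, where the $\beta$'s are the four-dimensional functions. The four-dimensional RG derivative of a monomial of degree $k$ is then $2k\varepsilon$ times the monomial. The NSVZ formula becomes, through degree four,

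$$
q-2\langle\gamma\rangle+2A\varepsilon=\varepsilon(1-\nu),\qquad \nu=N_2+2N_3-4AN_2 .\tag2
$$

Iteration gives $\varepsilon=q+\varepsilon_2+\varepsilon_3+\dots$, with

$$
\varepsilon_2=2Aq-2p,\qquad \varepsilon_3=2A\varepsilon_2-2\langle\gamma^{(2)}\rangle+qN_2 .
$$

The second input is the localized partition function on $S^d$ [15,17],

$$
Z=\int_{\rm Cartan}d\sigma\,\exp\Big[-\sum_j\sum_{\rho\in R_j}f(\Delta_j+i\rho\cdot\sigma)+\sum_{\text{roots }\alpha}f(i\alpha\cdot\sigma)\Big],\tag3
$$

$$
f'(\Delta)=-\frac{\Gamma(\Delta)\Gamma(d-1-\Delta)\sin\pi(\Delta-d/2)}{\Gamma(d-1)\sin(\pi d/2)} .
$$

The classical term of [17] is omitted because it scales as $(\text{radius})^{d-4}$ and vanishes in the infrared.

**Hypothesis.** *At a fixed point of the dimensionally reduced theory, the expansion of (3) about $\sigma=0$ is stationary at $\Delta_j=1-\varepsilon+\gamma_j$ under mixing of the $R$-symmetry with flavor symmetries.*

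In $d=3$ stationarity follows because the derivative of $\ln Z$ is a one-point function in a conformal theory [14]. I assume that this argument, and the localization behind (3), continue to $d=4-2\varepsilon$. Ref. [18] found discrepancies between localization and flat-space correlators in $4-2\varepsilon$ dimensions, and attributed them to broken conformal symmetry. Here (3) is used only at conformal points.

Put $\eta=1-\varepsilon$ and

$$
h(x)=x(\eta-x)\,\mathcal G(x),\qquad 
\mathcal G(x)=\frac{\Gamma(\eta+x)\Gamma(\eta-x)\Gamma(1+\varepsilon)\Gamma(1-\varepsilon)}{\Gamma(1-2\varepsilon)\Gamma(1+x)\Gamma(1-x)} .
$$

The reflection formula gives

$$
f'(\eta+x)=-\frac{h(x)}{2\varepsilon\eta(1-2\varepsilon)},\qquad y f'(y)=\frac{(2\eta-y)\,h(\varepsilon+y)}{2\varepsilon\eta(1-2\varepsilon)} .
$$

Let $y=i\sigma$ in the relevant representation, and let $\mathbb E$ denote the average in (3). If $\Phi_i$ does not enter $W$, its phase rotation is a symmetry for $d<4$. The hypothesis then states that

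$$
\mathbb E\;{\rm tr}_i\,h(\gamma_i+y)=0 .\tag4
$$

Invariance of the integral under a rescaling of $\sigma$ gives the identity

$$
\mathbb E\Big[\sum_j{\rm tr}_j\,y\,h(\gamma_j+y)+{\rm tr}_{\rm adj}\,(2\eta-y)\,h(\varepsilon+y)\Big]=0 .\tag5
$$

The zero weights of the adjoint supply the Jacobian, since $yf'(y)\to1$ as $y\to0$.

For $Y=0$ one may substitute $\varepsilon=\beta_g/g$ in (4). The $L$-loop anomalous dimension then follows from the $L$-loop beta-function, for every $L$. All coefficients are polynomials in the multiplicities of the representations, so results derived for $q>0$ also hold for $q<0$.

## 3 Four-loop anomalous dimension

Since $f(y)\simeq\ln y$ at small $y$, the sum over roots contains the Vandermonde determinant. Hence (3) is an integral over the Lie algebra. It is nearly Gaussian, with $y^2\sim\gamma_j\sim\varepsilon$. For $x^2\sim\varepsilon$,

$$
\mathcal G(x)=1+2\varepsilon\big[\hat\zeta\,(x^2-\varepsilon^2)+\zeta_5x^4\big]+\mathcal O(\varepsilon^4),\qquad \hat\zeta=\zeta_3+\tfrac32\varepsilon\zeta_4 .
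$$

Define $w$ by the exact second moment $\mathbb E\,y^my^n=-2aw\,\delta^{mn}$. In an irreducible representation Wick contraction gives

$$
\mathbb E\,y^2=-2cw,\qquad \mathbb E\,y^4=4w^2m_4,\qquad \mathbb E\,y^6=-8w^3m_6,
$$

$$
m_4=3c^2-\tfrac12Ac,\qquad m_6=15c^3-\tfrac{15}2Ac^2+\tfrac54A^2c .
$$

The quartic and higher vertices are $\mathcal O(1)$, so the last two moments have corrections of relative order $\varepsilon^2$. These moments enter (4) and (5) with coefficients $\mathcal O(\varepsilon)$. Their corrections therefore start at five loops.

Odd moments also drop out. Odd terms with coefficients independent of $\gamma_j$ cancel in the sum over the self-conjugate $R$. The remaining odd vertices are $\mathcal O(\varepsilon)$, so $\mathbb E\,y^3=\mathcal O(\varepsilon^4)$. This moment again appears with a coefficient $\mathcal O(\varepsilon)$.

Through degree four, and up to an overall factor, (4) reads

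$$
\eta\gamma-\gamma^2+2cw+2\varepsilon\,(\hat\zeta E_3+\zeta_5E_5)=0,\tag6
$$

$$
E_3=\gamma^3-6cw\gamma(\eta-2\gamma)-4w^2m_4,\qquad E_5=20\gamma w^2m_4+8w^3m_6 .
$$

The even parts of the two terms in (5) are

$$
(\eta-2\gamma)y^2+2\varepsilon\hat\zeta\big[(3\gamma^2-\varepsilon^2)y^2+(\eta-4\gamma)y^4\big]+2\varepsilon\zeta_5y^6
$$

and

$$
2\varepsilon\eta(1-2\varepsilon)+(5\varepsilon-3)y^2+2\varepsilon\hat\zeta\big[(6\varepsilon-24\varepsilon^2)y^2+(7\varepsilon-3)y^4\big]+2\varepsilon\zeta_5(10\varepsilon y^4-3y^6).
$$

By (2), the coefficient $\langle\eta-2\gamma\rangle+(5\varepsilon-3)A$ equals $\varepsilon(1-q-\nu)$. Dividing (5) by $2\varepsilon r$ gives

$$
w\,(1-q-\nu)=\eta(1-2\varepsilon)+\hat\zeta F_3+\zeta_5F_5,\tag7
$$

where

$$
\begin{aligned}
F_3={}&-2w\big[3\langle\gamma^2\rangle-\varepsilon^2\langle1\rangle+A(6\varepsilon-24\varepsilon^2)\big]\\
&+4w^2\big[\langle(\eta-4\gamma)(3c-\tfrac12A)\rangle+\tfrac52(7\varepsilon-3)A^2\big],\\
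F_5={}&100\,\varepsilon A^2w^2-8w^3\big[\langle15c^2-\tfrac{15}2Ac+\tfrac54A^2\rangle-\tfrac{105}4A^3\big].
\end{aligned}
$$

Consider first the terms without zeta values. Equation (7) gives $\hat w\equiv w/\eta^2=1+u_2+u_3$, with

$$
u_2=3N_2-q^2,\qquad u_3=\tfrac{32}3AN_2+\tfrac{14}3\langle\gamma^{(2)}\rangle+\tfrac23\langle P^2\rangle+6qp-\tfrac{20}3Aq^2-2q^3 .
$$

Equation (6) then gives $\gamma=\eta\,(-2c\hat w+4c^2\hat w^2-16c^3+80c^4)$.

The zeta values enter linearly at this order. Substituting $w=1-2q+\dots$ and the lower-order $\gamma$, one finds through degree three

$$
\begin{aligned}
E_3&=2Ac+16c^3-8Aqc,\qquad E_5=10A^2c-40Ac^2,\\
F_3&=12\langle c\rangle-14Aq-36A^2-6\langle P^2\rangle-48\langle cP\rangle+32Ap\\
&\quad-60q\langle c\rangle+88Aq^2+196A^2q+2q^3,\\
F_5&=-120\langle c^2\rangle+60A\langle c\rangle+90A^2q+180A^3 .
\end{aligned}
$$

The resulting shifts are

$$
\delta w=(1+q)\hat\zeta F_3+\zeta_5F_5,\qquad 
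\delta\gamma=-(1+q-4c)\big[2c\,\delta w+2\varepsilon(\hat\zeta E_3+\zeta_5E_5)\big].
$$

Let $z=A\langle1\rangle-\langle c\rangle$. Collecting terms gives $\gamma_i^{(1)}=-2c$, $\gamma_i^{(2)}=4c^2+2qc$ and

$$
\gamma_i^{(3)}=-16c^3-4qc^2+(2q^2+10Aq-10p)\,c+24\zeta_3zc .\tag8
$$

This agrees term by term with the diagrammatic result of [9], as given in Eq. (3.8) of [6]. The next order is the main result:

$$
\begin{aligned}
\gamma_i^{(4)}={}&80c^4+16qc^3+8(4p-4Aq-q^2)c^2\\
&+\Big(2q^3+\tfrac{16}3Aq^2-\tfrac{88}3AN_2-4qp-\tfrac43\langle P^2\rangle-\tfrac{40}3\langle\gamma^{(2)}\rangle\Big)c\\
&-\zeta_3\big(32qc^3+96zc^2\big)\\
&+\zeta_3\Big(72q\langle c\rangle-4q^3-108Aq^2-256A^2q-56Ap+12\langle P^2\rangle+96\langle cP\rangle\Big)c\\
&+36\zeta_4\,qzc+80\zeta_5Aqc^2\\
&+\zeta_5\big(240\langle c^2\rangle-120A\langle c\rangle-200A^2q-360A^3\big)c\\
&+\xi\,\big(\langle P^2\rangle-\langle\gamma^{(2)}\rangle-qp\big)\,c,\qquad\quad \xi=\tfrac{32}3-8\zeta_3 .
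\end{aligned}\tag9
$$

Outside the traces, $c=aC(R_i)$. The last line vanishes identically for $Y=0$. It also vanishes at every fixed point, because $dP/d\ln\mu=2(P^2-\gamma^{(2)})$ at one loop, while at a fixed point this derivative equals $2qP$. Equations (6) and (7) therefore cannot determine $\xi$. It remains to show that $\xi$ is the only such coefficient, and to compute it.

**Uniqueness of the missing term.** The part independent of $Y$ is fixed by the fixed point with $Y=0$. The Yukawa couplings can occur only in a closed subgraph joined to the line of $\Phi_i$ by at least two vector lines. Gauge invariance of $Y$ reduces the four-loop possibilities to

$$
c\langle P_Y^2\rangle,\quad c\langle S_4|_{P\to P_Y}\rangle,\quad c^2p_Y,\quad cAp_Y,\quad c\langle1\rangle p_Y,\quad c\langle cP_Y\rangle,\quad c\langle S_4|_{P\to c}\rangle,
$$

and one term linear in the cubic Casimir of $\Phi_i$.

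Take $W=\lambda\Phi_1\Phi_2\Phi_3$, with the three fields bifundamental under three flavor groups. Add spectator fields to make $R$ self-conjugate and $q>0$. Let $\Phi_j$ have $D_j$ components, and put $\theta_j=D_j^{-1}/\sum_kD_k^{-1}$ and $e=\sum_jc_j$. At the fixed point $P_Y=(q+2e)\theta_j$ on $\Phi_j$. Up to a common factor the seven structures become

$$
(q+2e)\sum c_j\theta_j,\quad (q+2e)\Big(e-\sum c_j\theta_j\Big),\quad ce,\quad Ae,\quad \langle1\rangle e,\quad \sum c_j^2,\quad e^2-\sum c_j^2 .
$$

The $\theta_j$, $\langle1\rangle$ and $c$ can be varied independently, through the flavor groups, the spectators and the choice of $\Phi_i$. The functions $Ae$, $e^2$ and $\sum c_j^2$ are separated by the choices $(c_j)=(c',c',0)$ with various $c'$, and $(A,A,A)$. The seven structures thus span a six-dimensional space and obey exactly one relation.

The cubic Casimir term is odd under conjugation of $\Phi_i$ and is nonzero for three $SU(3)$ triplets. It cannot take part in a relation. Hence $\xi$ is the only undetermined coefficient.

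**Calculation of $\xi$.** The structure $c\langle1\rangle p_Y$ arises only from the one-loop self-energy of $\Phi_i$ with a dressed vector propagator. Normalize the massless one-loop integral $L(n_1,n_2)$ so that $L(1,1)=1/\varepsilon$, which does not affect RG functions. Then

$$
b_n\equiv L(1,1+n\varepsilon)=\frac{1-2\varepsilon}{(n+1)\varepsilon\,[1-(n+2)\varepsilon]}\big[1-2n(n+2)\zeta_3\varepsilon^3+\dots\big].
$$

Write the dressing factor as $1/(1+\Pi)$ and set $K=(\mu^2/k^2)^\varepsilon$. A term $K^n$ in this factor adds $-2cb_n$ to the logarithm of the wave-function factor. At a given loop order, $\gamma$ is the number of loops times the residue of the simple pole.

The function $\Pi$ can be read from the propagator of the auxiliary field $D$. At order $Y^2$ there are two contributions. The scalar self-energy insertion gives $-2p_Yb_0b_1K^2$, and the quartic vertex $|\partial W|^2$ gives $p_Yb_0^2K^2$. After subtraction,

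$$
\Pi=\frac{\langle1\rangle}{\varepsilon}(K-1)-\frac{p_Y}{\varepsilon}(\pi_0K^2-1),\qquad \pi_0=1+3\varepsilon+(9-6\zeta_3)\varepsilon^2+\dots
$$

The term linear in $\Pi$ reproduces $-10cp_Y$ in (8). The cross term in $\Pi^2$ contributes

$$
4c\langle1\rangle p_Y\,\varepsilon^{-2}\big[\pi_0(b_3-b_2)-b_1+b_0\big],
$$

whose residue is $(-\frac{11}3+2\zeta_3)\,c\langle1\rangle p_Y$. The four-loop coefficient is therefore $-\frac{44}3+8\zeta_3$. In (9) it equals $-4-\xi$, which gives the stated value of $\xi$.

**A four-loop test.** No free parameter is left. Equation (9) now predicts the coefficient $\frac{40}3+\xi=24-8\zeta_3$ for the $Y^4$ part of $c\langle S_4\rangle$. This can be checked without the hypothesis.

Take $W=\lambda S\,Q\tilde Q$ with many flavors and a gauge singlet $S$ of one-loop anomalous dimension $s$. At leading order in the number of flavors, $\langle S_4\rangle=sp_Y$. The relevant diagrams have one bubble on the $S$ line, which multiplies that line by $-s(K-1)/\varepsilon$.

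The vertex diagram becomes the two-loop kite integral $I(\delta)$ with central index $\delta=\varepsilon$. It obeys the recurrence [19]

$$
\begin{aligned}
(1-2\varepsilon-\delta)I(\delta)={}&L(2,\delta)L(1,1+\delta+\varepsilon)-L(1,1+\delta)L(2,1+\delta+\varepsilon)\\
&+(\varepsilon+\delta)I(1+\delta).
\end{aligned}
$$

Use $L(2,\varepsilon)=-(1-2\varepsilon)b_1$, $L(2,1+2\varepsilon)=-3(1-4\varepsilon)b_2$ and $I(1+\varepsilon)=6\zeta_3+\mathcal O(\varepsilon)$. This gives

$$
\pi_1\equiv\varepsilon\,[2b_1b_2-I(\varepsilon)]=\tfrac23+4\varepsilon+\big(\tfrac{62}3-12\zeta_3\big)\varepsilon^2+\dots
$$

The subtracted polarization acquires the term $sp_Y\varepsilon^{-2}(\pi_1K^3-\pi_0K^2+\frac13-\varepsilon)$. Its contribution to the self-energy is

$$
2c\,sp_Y\,\varepsilon^{-2}\big[\pi_1b_3-\pi_0b_2+(\tfrac13-\varepsilon)b_0\big],
$$

with residue $(6-2\zeta_3)\,c\,sp_Y$. Multiplication by four gives $24-8\zeta_3$, as predicted.

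There are three further checks.

- At large $N_f$ with $Y=0$, Eqs. (4) and (5) give $\gamma=-2c\,\Gamma(2-2q)/[\Gamma(2-q)\Gamma(1-q)^2\Gamma(1+q)]$. This is the all-order diagrammatic result of [11].
- The coefficient of $\zeta_4$ in (9) is $\frac32q$ times the coefficient of $\zeta_3$ in (8), as the relations of [20] require.
- At $\varepsilon=0$, Eq. (6) takes the form required by $a$-maximization [21]. For planar $\mathcal N=2$ superconformal QCD, (7) gives $w=1-12\zeta_3A^2+120\zeta_5A^3$, which matches the effective coupling of [22].

## 4 Four-loop analysis of the MSSM

As in the threshold calculation of [3], I set the electroweak gauge couplings to zero and keep the third-generation Yukawa couplings. Let $a=\alpha_s/4\pi$, $x_f=y_f^2/16\pi^2$ and $x=x_t+x_b$. Then $c=\frac43a$, $A=3a$, $q=-3a$, and

$$
\begin{aligned}
p&=2ax-16a^2,\\
\langle P^2\rangle&=a(3x_t^2+3x_b^2+2x_tx_b)-\tfrac{32}3a^2x+\tfrac{128}3a^3,\\
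\langle\gamma^{(2)}\rangle&=-a(9x_t^2+9x_b^2+2x_tx_b+2x_bx_\tau)-\tfrac{16}3a^3 .
\end{aligned}
$$

For the quark superfields of the first two generations, (9) gives the complete four-loop term

$$
\begin{aligned}
\gamma^{(4)}={}&\gamma_4a^4-\Big(\tfrac{3680}{27}+\tfrac{2048}9\zeta_3\Big)a^3x+\Big(\tfrac{976}3-80\zeta_3\Big)a^2(x_t^2+x_b^2)\\
&+\Big(\tfrac{800}9-\tfrac{32}3\zeta_3\Big)a^2x_tx_b+\Big(64-\tfrac{64}3\zeta_3\Big)a^2x_bx_\tau ,
\end{aligned}\tag{10}
$$

$$
\gamma_4=\tfrac{25688}{81}+\tfrac{29024}9\zeta_3-1440\zeta_4-\tfrac{22400}3\zeta_5\approx-5107.3 .\tag{11}
$$

The term $\gamma_4a^4$ is common to all three generations. The lower purely strong coefficients are $\gamma_1=-\frac83$, $\gamma_2=-\frac89$ and $\gamma_3=\frac{2720}{27}+320\zeta_3$.

The same formula applied to $SU(2)$ gives the coefficient of $(g_2^2/16\pi^2)^4$ for every doublet:

$$
\tfrac{1845}{16}-\tfrac{2715}4\zeta_3+\tfrac{945}4\zeta_4-\tfrac{11625}4\zeta_5\approx-3458.5 .
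$$

The soft terms follow from the spurion formalism [23]. Let $M$ be the gluino mass. The $\mathcal O(\alpha_s^4)$ terms for any quark Yukawa coupling and its trilinear parameter are

$$
\frac{d\ln y_q}{d\ln\mu}\supset2\gamma_4a^4,\qquad \frac{dA_q}{d\ln\mu}\supset-16\gamma_4a^4M .\tag{12}
$$

For scalar masses in the $\overline{\rm DR}'$ scheme, Eqs. (10)–(13) and (20) of [7] give the operator that acts on $\gamma$, to the order needed here. Applied to (10) and the lower orders, it yields the complete four-loop RGEs of the first two generations of squarks in the gaugeless limit. Its purely strong part is

$$
\beta_{m^2}=2|M|^2\big[(a\partial_a)^2+a\partial_a\big]\gamma+X\partial_a\gamma,
$$

$$
X=(12|M|^2-4\Sigma)a^2+(44|M|^2-24\Sigma)a^3-\big(\tfrac{2048}3|M|^2+116\Sigma\big)a^4,
$$

where $\Sigma=\frac12{\rm tr}(2m_Q^2+m_U^2+m_D^2)$. The $a^3$ coefficient of $\beta_{m^2}$ is $(\frac{20512}9+7680\zeta_3)|M|^2+\frac{640}9\Sigma$. The new $a^4$ coefficient, valid for every squark, is

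$$
\begin{aligned}
\beta_{m^2}^{(4)}&=\Big(\tfrac{1462400}{81}+\tfrac{1264640}9\zeta_3-57600\zeta_4-\tfrac{896000}3\zeta_5\Big)|M|^2-\Big(\tfrac{7712}9+3840\zeta_3\Big)\Sigma\\
&\approx-1.851\times10^5\,|M|^2-5473\,\Sigma .
\end{aligned}\tag{13}
$$

To see the size of these terms, take $\alpha_s=0.09$ and $\Sigma=6|M|^2$, which corresponds to squarks degenerate with the gluino. The four-loop strong term is then $-7.5\%$ of the three-loop one in $\gamma$, and $-13\%$ in $\beta_{m^2}$.

A rough estimate of the mass shift follows by integrating (13) down from a high scale, with $da/d\ln\mu=-6a^2$, $M\propto a$ and $\Sigma/|M|^2$ fixed. It gives

$$
\delta m^2\simeq-\tfrac1{30}\,a^3\beta^{(4)}_{m^2}\approx3\times10^{-3}|M|^2 .
$$

This direct contribution raises squark masses by about 0.1%, an order of magnitude less than the three-loop shifts of [3].

## 5 Summary and Conclusion

Equation (9) gives the four-loop $\overline{\rm DR}$ anomalous dimension of a chiral superfield without superpotential couplings. It holds for any simple gauge group, any self-conjugate matter content and arbitrary Yukawa couplings of the other fields. In the MSSM it extends the strong sector of the RGEs used in [3,4] by one loop, as given in (10)–(13). The new strong terms are opposite in sign to the three-loop ones and about ten times smaller.

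The result is conditional on the hypothesis of Section 2, which I have not proved. It also uses the scheme relation (1) from [6,7]. The hypothesis reproduces the full three-loop expression and the all-order large-$N_f$ series. Two four-loop coefficients were computed directly from diagrams: one fixes $\xi$, and the other confirms a prediction.

A complete four-loop spectrum calculation needs further ingredients. These are the hypercharge and mixed gauge terms, the mixed gauge–Yukawa terms of the Higgs and third-generation superfields, and three-loop threshold corrections for the fermion masses. None of them is obtained here, and no spectrum code has been run.
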